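\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Universal Hall rays at cusps of Riemann surfaces]{Hall rays at cusps of Riemann surfaces: arbitrary continuous heights and the optimal universal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigiani, Marchese and Ulcigrai proved that the Lagrange spectrum of a cusped hyperbolic surface of finite area contains a half-line, called a Hall ray, when excursions are measured by the hyperbolic height or by a small Lipschitz perturbation of it. We remove the perturbative hypothesis: the spectrum of a continuous function on the surface contains a Hall ray if and only if the function is unbounded above. For the hyperbolic height we find the optimal universal starting point of the ray in terms of the cusp width. If the width is one, the spectrum contains $[c_F,+\infty]$, where $c_F=4.5278\dots$ is Freiman's constant, and the modular surface is the only extremal case. This bound holds for all Fuchsian groups of the first kind, finitely generated or not. The main tool is a covering theorem for two families of intervals, which takes the place of Hall's theorem on sums of Cantor sets.
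\end{abstract}

\maketitle

\section{Introduction}
Lagrange spectra record how far geodesics asymptotically travel into the cusps of a surface. Artigiani, Marchese and Ulcigrai~\cite{AMU} showed that on every cusped hyperbolic surface of finite area they contain a half-line, and that this property survives small perturbations of the height function. We determine for which continuous functions such a half-line exists and, for the standard height, how late it can begin. The results are stated in Sections~\ref{sec:dio} and~\ref{sec:dyn}.

\subsection{The classical Lagrange spectrum}
The classical Lagrange spectrum $\cL$ is the set of values of
\[
L(\alpha)=\limsup_{q\to\infty}\frac{1}{q\dist(q\alpha,\ZZ)},\qquad \alpha\text{ irrational}.
\]
Hall~\cite{Hall} proved that $\cL$ contains a half-line, now called a \emph{Hall ray}. Freiman~\cite{Freiman} (see also~\cite{CF}) proved that the largest one is $[c_F,+\infty]$, where
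\[
c_F=\frac{2221564096+283748\sqrt{462}}{491993569}=4.5278\dots
\]

\subsection{Earlier work on Hall rays}
The Markoff spectrum is defined with a supremum in place of the upper limit. Schmidt and Sheingorn~\cite{SS} proved that it has a Hall ray at each cusp of a finite area hyperbolic surface. Parkkonen and Paulin~\cite{PP} found Hall rays in both spectra, with universal starting points, for finite volume manifolds of curvature at most $-1$ and dimension at least three. Moreira and Roma\~na~\cite{MR} found intervals in typical dynamical spectra of negatively curved surfaces.

For Lagrange spectra of hyperbolic surfaces, the closest work to ours is~\cite{AMU}, which followed the case of Veech surfaces~\cite{AMUVeech}. It gives a Hall ray at every cusp of every non-uniform lattice in $\PSL(2,\RR)$, with a starting point depending on the lattice. Its most general theorem gives a Hall ray for proper continuous functions $h$ such that $h-\Im$ has small Lipschitz norm high in some cusp. For the Hecke group generated by $z\mapsto z+\sqrt2$ and $z\mapsto-1/z$, Kim and Sim~\cite{KS} proved that the Lagrange spectrum contains $[4\sqrt2,+\infty)$.

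\subsection{The optimal Hall ray for Diophantine approximation in Fuchsian groups}\label{sec:dio}
Throughout, $G\subset\PSL(2,\RR)$ is a Fuchsian group which has parabolic elements and is \emph{of the first kind}, meaning that its limit set is the whole boundary $\partial\HH$ of the upper half-plane. It may have torsion and may be infinitely generated. The finitely generated examples are the non-uniform lattices. We put $X=G\backslash\HH$.

Suppose that $\infty$ is a cusp of \emph{width} $\mu>0$, so that its stabilizer is generated by $z\mapsto z+\mu$. Let $c(g)$ be the lower left entry of $g\in G$. For $\alpha\in\RR\setminus G\infty$, let $L_G(\alpha)$ be the upper limit of
\[
\frac{1}{c(g)^2\,|\alpha-g\infty|}
\]
as $g\infty$ runs through the distinct real points of the orbit $G\infty$. The \emph{Lagrange spectrum} $\cL(G,\infty)$ is the set of values of $L_G$. Conjugation by $z\mapsto az+b$, with $a>0$, multiplies both $\cL(G,\infty)$ and $\mu$ by $a$.

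\begin{thm}[Optimal universal Hall ray]\label{thm:optimal}
Let $G$ be a Fuchsian group of the first kind with a cusp of width $\mu$ at $\infty$. Then
\[
[c_F\,\mu,+\infty]\subset\cL(G,\infty).
\]
If $G$ is not conjugate to $\PSL(2,\ZZ)$, then $[4.45\,\mu,+\infty]\subset\cL(G,\infty)$.
\end{thm}

By Freiman's theorem, $c_F$ cannot be lowered. We deduce Theorem~\ref{thm:optimal} from the quoted results of Freiman and of Kim and Sim, which cover one group each, and from a bound in terms of
\[
m=\sup\{1/|c(g)| : g\in G,\ c(g)\neq0\}.
\]
This is the height of the maximal embedded cusp neighbourhood. It scales like $\mu$, and $m\le\mu$ by Shimizu's lemma~\cite{Shimizu}.

\begin{thm}[Hall ray above the maximal cusp]\label{thm:maximal}
For $G$ as in Theorem~\ref{thm:optimal}, we have $[8m,+\infty]\subset\cL(G,\infty)$. If $\mu\le 2m$, then $[7.2\,m,+\infty]\subset\cL(G,\infty)$.
\end{thm}

\begin{rem}
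The first assertion is a counterpart for hyperbolic surfaces of the universal bound in~\cite{PP}. The best universal multiple of $m$ thus lies between $c_F$ and $8$. We do not determine it.
\end{rem}

\subsection{Hall rays for all continuous functions}\label{sec:dyn}
For a continuous function $h\colon X\to\RR$, the \emph{dynamical Lagrange spectrum} is
\[
\cL(X,h)=\Bigl\{\limsup_{s\to+\infty}h(\gamma(s)) : \gamma\text{ a geodesic of }X\Bigr\}.
\]

\begin{thm}[Hall ray for continuous functions]\label{thm:all}
Let $G$ be a non-uniform lattice and let $h\colon X\to\RR$ be continuous. Then $\cL(X,h)$ contains a Hall ray if and only if $h$ is unbounded above.
\end{thm}

In particular, the Lipschitz hypothesis of~\cite{AMU} can be dropped, and so can properness. We prove a more precise statement, which locates the ray.

A \emph{cusp system} is a family $(H_p)_{p\in P}$ of pairwise disjoint open horodiscs, where $P$ is a non-empty finite union of orbits of parabolic fixed points, $H_p$ is centred at $p$, and $gH_p=H_{gp}$ for $g\in G$. Let $H'_p\subset H_p$ be the open horodisc whose boundary is at distance $\log5$ from $\partial H_p$. The \emph{core} $X_0$ of the system is the image in $X$ of $\HH\setminus\bigcup_pH'_p$.

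\begin{thm}[All values above the core]\label{thm:core}
Let $G$ be of the first kind and let $X_0$ be the core of a cusp system. For every continuous $h\colon X\to\RR$,
\[
\Bigl[\sup_{X_0}h,\ \sup_Xh\Bigr]\subset\cL(X,h).
\]
\end{thm}

For a lattice we can let $P$ consist of all parabolic fixed points. Then $X_0$ is compact, and Theorem~\ref{thm:all} follows, its ``only if'' part being obvious. In Appendix~\ref{app} we show that Hall rays may fail to exist for groups of the second kind, and also for smooth proper functions on the unit tangent bundle.

\subsection{Some ideas in the proofs}
The plan goes back to Hall and is also that of~\cite{AMU}: find a geodesic with one prescribed excursion and low tails, then concatenate longer and longer pieces of it. Instead of a symbolic coding, we use disjoint horodiscs as obstacles, in the spirit of Parkkonen and Paulin~\cite{PPsky,PP}.

The following observation explains why $h$ needs no regularity. Let $U$ be the part of $\{h\ge t\}$ lying high in the cusp at $\infty$, and let $R(u)$ be the Euclidean distance from $u\in\RR$ to $U$. The semicircle with centre $u$ and radius $R(u)$ is a geodesic whose excursion has maximum exactly $t$. Whatever the shape of $U$, the function $R$ has a small Lipschitz constant near the foot of a lowest point of $U$. It remains to choose $u$ so that both endpoints $u\pm R(u)$ avoid the shadows of all obstacles.

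\subsection{A covering theorem for two families of intervals}
If there were no such $u$, a long interval would be covered by a chain of shadows, of one colour for each endpoint. The next theorem excludes this. It plays the role of Hall's theorem on sums of Cantor sets, of Newhouse's gap lemma~\cite{Newhouse}, and of the stable Hall theorem of~\cite{AMU}. It allows intervals of the same colour to overlap, so the gaps of the Cantor sets need not be identified.

Let $\ell_1,\dots,\ell_n$ be positive numbers whose indices are coloured. We call the sequence \emph{$\Lambda$-separated} if
\begin{equation}\label{eq:sep}
\Lambda\sqrt{\ell_i\ell_j}\le\ell_i+\ell_j+2\sum_{i<k<j}\ell_k
\qquad\text{whenever $i<j$ have the same colour.}
\end{equation}

\begin{thm}[Covering theorem]\label{thm:cover}\leavevmode
\begin{enumerate}
\item A $3$-separated sequence with one colour satisfies $\sum_k\ell_k\le\frac53\max_k\ell_k$.
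\item A $\frac{27}4$-separated sequence with at most two colours satisfies $\sum_k\ell_k\le5\max_k\ell_k$.
\end{enumerate}
\end{thm}

\subsection*{Structure of the paper}
Section~\ref{sec:pen} contains estimates on geodesics and horodiscs. In Section~\ref{sec:cantor} we use Theorem~\ref{thm:cover} to find geodesics with low tails, and in Section~\ref{sec:repeat} we concatenate them. Theorems~\ref{thm:optimal} and~\ref{thm:maximal} are proved in Section~\ref{sec:height}, Theorem~\ref{thm:core} in Section~\ref{sec:cont}, and Theorem~\ref{thm:cover} in Section~\ref{sec:cover}. Appendix~\ref{app} contains the counterexamples.

\section{Penetration estimates}\label{sec:pen}
In Sections~\ref{sec:pen}--\ref{sec:repeat} we fix a cusp system $(H_p)_{p\in P}$. Since $G$ is of the first kind, $P$ is dense in $\partial\HH$.

\subsection{Charts and levels}
A \emph{$p$-chart} is an element of $\PSL(2,\RR)$ sending $H_p$ onto $\{\Im z>1\}$, which we use as a coordinate. It is unique up to a real translation. In it, the stabilizer of $p$ is generated by a translation $z\mapsto z+\mu_p$, with $\mu_p>0$.

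For $\xi,\eta\in\partial\HH\setminus\{p\}$, let $v_p(\xi,\eta)$ be the distance $|\xi-\eta|$ in a $p$-chart. Thus $v_p$ is a metric, and $v_p(\xi,\eta)$ is twice the height of the geodesic $(\xi,\eta)$ in that chart. The \emph{level} of this geodesic is
\[
\lambda(\xi,\eta)=\sup\{v_r(\xi,\eta): r\in P\setminus\{\xi,\eta\}\}.
\]
For distinct $p,q\in P$ put $\delta(p,q)=e^{-\dist(H_p,H_q)}\le1$. All these quantities are invariant under $G$.

In a $p$-chart, $H_q$ is a Euclidean disc of diameter $d_q=\delta(p,q)$, and $z\mapsto-d_q/(z-q)$ is a $q$-chart. Hence, for real $x,y\ne q$ and $r\in P\setminus\{p,q\}$,
\begin{gather}
v_q(x,y)=\frac{d_q|x-y|}{|x-q|\,|y-q|},\qquad v_q(p,x)=\frac{d_q}{|x-q|},\label{eq:v}\\
\delta(q,r)=\frac{d_qd_r}{|q-r|^2}\le1.\label{eq:ford}
\end{gather}
The second formula in~\eqref{eq:v} can be written without coordinates as
\begin{equation}\label{eq:flip}
v_p(q,\xi)\,v_q(p,\xi)=\delta(p,q),\qquad \xi\notin\{p,q\}.
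\end{equation}

\begin{lemma}\label{lem:arch}
Let $p,a,b\in P$ be distinct, with $\lambda(p,a),\lambda(p,b)\le\Lambda$, where $\Lambda\ge1$. If $w=v_p(a,b)\ge2$, then
\[
v_q(a,b)\le\Lambda+\frac1{w-1/\Lambda}\qquad\text{for all }q\in P\setminus\{p,a,b\}.
\]
\end{lemma}

\begin{proof}
In a $p$-chart, let $s\le s'$ be the distances from $q$ to the two points $a,b$. Since $s+s'\ge w$, the triangle inequality for $v_q$ gives
\[
v_q(a,b)\le\frac{d_q}{s}+\frac{d_q}{s'}\le\min\Bigl\{\Lambda,\frac1s\Bigr\}+\frac1{\max\{w-s,w/2\}}.
\]
The right side increases with $s$ for $s\le1/\Lambda$, and decreases for $s\ge1/\Lambda$.
\end{proof}

\subsection{Paths of horodiscs}
Fix $\epsilon=10^{-4}$. A \emph{path} is a finite or infinite sequence $p_0,p_1,\dots$ in $P$ such that $p_n\ne p_{n+1}$ and
\[
\delta_n:=\delta(p_n,p_{n+1})\le\epsilon^2,\qquad v_{p_n}(p_{n-1},p_{n+1})\ge2,
\]
whenever the terms are defined. We call $v_{p_n}(p_{n-1},p_{n+1})$ the \emph{turn} at $p_n$.

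\begin{lemma}\label{lem:path}
Let $p_0,\dots,p_N$ be a path.
\begin{enumerate}
\item Its vertices are distinct. Moreover $v_{p_n}(p_{n+1},p_N)\le\delta_n$ for $n<N$, and $v_{p_n}(p_{n-1},p_0)\le\delta_{n-1}$ for $n>0$.
\item If $N\ge2$ and $q\in P$ is not a vertex, then for some $0<n<N$ we have
\[
v_q(p_0,p_N)\le1.001\,v_q(p_{n-1},p_{n+1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by downward induction on $n<N$ that $p_N\ne p_n$ and $v_{p_n}(p_{n+1},p_N)\le\delta_n$. This is clear for $n=N-1$. If it holds for $n+1$, then $v_{p_{n+1}}(p_n,p_N)\ge2-\delta_{n+1}\ge1$. So $p_N\ne p_n$, and~\eqref{eq:flip} gives the bound for $n$. The other assertions follow by truncating or reversing the path.

(2) Let $n$ be the least index in $\{1,\dots,N-1\}$ with $v_{p_n}(q,p_{n+1})\ge\sqrt{\delta_n}$, or $n=N-1$ if there is none. If $n>1$, then $v_{p_{n-1}}(q,p_n)<\sqrt{\delta_{n-1}}$, and so $v_{p_n}(q,p_{n-1})>\sqrt{\delta_{n-1}}$ by~\eqref{eq:flip}. By (1), in a $p_n$-chart we have
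\[
|p_N-p_{n+1}|\le\epsilon|q-p_{n+1}|,\qquad|p_0-p_{n-1}|\le\epsilon|q-p_{n-1}|.
\]
Here the first inequality is trivial if $n=N-1$, and the second is trivial if $n=1$. Also $|p_0-p_N|\le(1+\epsilon^2)|p_{n-1}-p_{n+1}|$. Now use~\eqref{eq:v} and $(1+\epsilon^2)/(1-\epsilon)^2<1.001$.
\end{proof}

\section{Cantor sets in the boundary}\label{sec:cantor}
In this section we work in a $p$-chart. A real number $x$ is \emph{$\Lambda$-free} if it lies in none of the \emph{shadows}
\[
I_q=(q-d_q/\Lambda,\ q+d_q/\Lambda),\qquad q\in P\setminus\{p\}.
\]
Equivalently, $x\notin P$ and $\lambda(p,x)\le\Lambda$.

\subsection{Existence of free points}

\begin{prop}\label{prop:free}
Let $W\subset\RR$ be a compact interval.
\begin{enumerate}
\item If $|W|\ge10/9$, then $W$ contains a $3$-free point.
\item Let $R\colon W\to\RR$ be $\kappa$-Lipschitz with $\kappa<1$, and suppose that
\[
\Lambda\,\frac{1-\kappa}{1+\kappa}\ge\frac{27}4,\qquad|W|\ge\frac{10}{\Lambda(1-\kappa)}.
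\]
Then there is $u\in W$ such that $u-R(u)$ and $u+R(u)$ are both $\Lambda$-free.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with (2). Extend $R$ continuously by constants and put $f_\pm(u)=u\pm R(u)$. These are increasing homeomorphisms of $\RR$ with difference quotients in $[1-\kappa,1+\kappa]$.

If the conclusion fails, the open intervals $f_\pm^{-1}(I_q)$ cover $W$. Take a minimal finite subcover $J_1,\dots,J_n$, ordered from left to right, so that consecutive intervals overlap. Colour each by its sign and put $\ell_k=|J_k|$. Then $\ell_k\le2/(\Lambda(1-\kappa))$.

If $i<j$ have the same colour, then $J_i$ and $J_j$ come from distinct points $q,r\in P$, and $\dist(J_i,J_j)\le\sum_{i<k<j}\ell_k$. By~\eqref{eq:ford},
\[
\Lambda(1-\kappa)\sqrt{\ell_i\ell_j}\le2\sqrt{d_qd_r}\le2|q-r|,
\]
while
\[
2|q-r|\le|I_q|+|I_r|+2\dist(I_q,I_r)\le(1+\kappa)\Bigl(\ell_i+\ell_j+2\sum_{i<k<j}\ell_k\Bigr).
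\]
So the sequence is $\frac{27}4$-separated, and Theorem~\ref{thm:cover} gives
\[
|W|<\sum_k\ell_k\le\frac{10}{\Lambda(1-\kappa)},
\]
a contradiction.

For (1), apply the same argument to a cover of $W$ by the shadows themselves, with $\Lambda=3$ and one colour. It gives $|W|<\frac53\cdot\frac23=\frac{10}9$.
\end{proof}

\subsection{Approximation of free points by cusps}

\begin{lemma}\label{lem:approx}
Let $x$ be $\Lambda$-free and let $\Lambda'>1$ satisfy $\Lambda'-1/\Lambda'>\Lambda$. Then $x$ is the limit of a sequence of points $q\in P\setminus\{p\}$ with $\lambda(p,q)\le\Lambda'$ and $d_q\to0$.
\end{lemma}

\begin{proof}
Take $q_0\in P$ close to $x$. As long as $\lambda(p,q_k)>\Lambda'$, choose $q_{k+1}\in P\setminus\{p,q_k\}$ with $|q_k-q_{k+1}|<d_{q_{k+1}}/\Lambda'$. By~\eqref{eq:ford}, $d_{q_{k+1}}>\Lambda'^2d_{q_k}$. Diameters are at most $1$, so the process stops at a point $q$ with $\lambda(p,q)\le\Lambda'$.

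Since $x$ is $\Lambda$-free, $d_q\le\Lambda|q-x|$. Summing a geometric series, we get
\[
|q-q_0|\le\frac{d_q}{\Lambda'-1/\Lambda'}\le\theta|q-x|,\qquad\theta=\frac{\Lambda}{\Lambda'-1/\Lambda'}<1.
\]
Hence $|q-x|\le|q_0-x|/(1-\theta)$. Now let $q_0\to x$.
\end{proof}

\section{Repeating an excursion}\label{sec:repeat}
To turn one excursion into a Lagrange value, we follow one of its tails for a long time, make a U-turn, run through the excursion backwards, and do the same along the other tail. In a narrow cusp, a parabolic element provides the U-turn. In a wide cusp this would create a deep excursion, and we use the following lemma instead.

\subsection{Loops of bounded level}

\begin{lemma}\label{lem:loop}
Let $q\in P$ and let $W$ be an open interval of length $2$ in a $q$-chart. There is $g\in G$ such that
\[
gq\in W,\qquad g^{-1}q\in W,\qquad\delta(q,gq)\le\epsilon^2,\qquad\lambda(q,gq)\le7.62.
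\]
\end{lemma}

\begin{proof}
We construct many low geodesics leaving $q$ through $W$, and join two of them which enter the same cusp close to each other.

\smallskip
\emph{Step 1. Low steps.}
Let $r\in P$. By Proposition~\ref{prop:free}(1) and Lemma~\ref{lem:approx}, every open interval of length greater than $10/9$ in an $r$-chart contains some $r'\in P$ with $\lambda(r,r')\le10/3$ and $\delta(r,r')\le\epsilon^2$. Modulo $\mu_r\ZZ$, every interval of length $1.12$ contains one of finitely many fixed intervals of length $1.115$. Since $P/G$ is finite, there is $\delta_*>0$ such that every open interval of length $1.12$, in every $r$-chart, contains $r'\in P$ with
\begin{equation}\label{eq:step}
\lambda(r,r')\le10/3,\qquad\delta_*\le\delta(r,r')\le\epsilon^2.
\end{equation}

\smallskip
\emph{Step 2. Many low geodesics of nearly equal length.}
Let $q_0=q$. Choose $q_1$ in the interval of length $1.12$ concentric with $W$, so that $(q_0,q_1)$ satisfies~\eqref{eq:step}. Given $q_{n-1}$ and $q_n$, we can choose $q_{n+1}$ in either of the intervals $q_{n-1}\pm(2.68,3.8)$ of a $q_n$-chart, so that $(q_n,q_{n+1})$ satisfies~\eqref{eq:step}. This gives $2^{N-1}$ paths $q_0,\dots,q_N$.

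By Lemma~\ref{lem:path}(1), two paths which first differ at $q_{n+1}$ end on opposite sides of $q_{n-1}$ in a $q_n$-chart. So the $2^{N-1}$ endpoints $r=q_N$ are distinct. They satisfy
\begin{equation}\label{eq:low}
v_q(q_1,r)\le\epsilon^2,\qquad\lambda(q,r)\le3.81.
\end{equation}
Indeed, by Lemmas~\ref{lem:arch} and~\ref{lem:path}, interior vertices contribute at most $3.8+2\epsilon^2$ to the level, and other points of $P$ contribute at most $1.001\,(10/3+1/2.38)<3.8$.

By~\eqref{eq:ford} in a $q_n$-chart,
\[
\delta(q,q_{n+1})=\frac{\delta(q,q_n)\,\delta(q_n,q_{n+1})}{v_{q_n}(q,q_{n+1})^2}\ge\frac{\delta_*}{16}\,\delta(q,q_n).
\]
So the numbers $\delta(q,r)$ lie in $O(N)$ dyadic ranges. Moreover $P/G$ is finite, and an orbit of the stabilizer of $q$ has at most $1+2/\mu_q$ points in $W$. Given any $M$, by taking $N$ large we therefore find $d>0$ and endpoints $r_1,\dots,r_M$ which lie in one $G$-orbit, are pairwise inequivalent under the stabilizer of $q$, and satisfy $d\le\delta(q,r_i)\le2d$.

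\smallskip
\emph{Step 3. Joining two geodesics.}
Fix $r_*$ in that orbit and work in an $r_*$-chart. Choose $g_i\in G$ with $g_ir_i=r_*$ and $s_i:=g_iq\in[0,\mu_{r_*})$. The $s_i$ are distinct, since $s_i=s_j$ would mean that $g_j^{-1}g_i$ fixes $q$ and sends $r_i$ to $r_j$. Their horodiscs have diameters in $[d,2d]$, so the $s_i$ are at least $d$ apart by~\eqref{eq:ford}.

The width $\mu_{r_*}$ takes only finitely many values. So, for $M$ large, some interval of length $1$ contains more than $1+2/\epsilon$ of the $s_i$, and there are $i,j$ with
\[
2d/\epsilon\le|s_i-s_j|\le1.
\]
Put $g=g_i^{-1}g_j$. Then $g_i$ sends $(q,gq,r_i)$ to $(s_i,s_j,r_*)$. By~\eqref{eq:ford} and~\eqref{eq:v},
\[
\delta(q,gq)=\delta(s_i,s_j)\le\epsilon^2,\qquad v_q(r_i,gq)=v_{s_i}(r_*,s_j)\le\epsilon.
\]
Together with~\eqref{eq:low}, this gives $gq\in W$. Exchanging $i$ and $j$ gives $g^{-1}q\in W$. Finally $v_{r_*}(s_i,s_j)\le1$, while for $r\in P\setminus\{r_*,s_i,s_j\}$ the bound~\eqref{eq:low} yields
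\[
v_r(s_i,s_j)\le v_r(s_i,r_*)+v_r(r_*,s_j)\le7.62.\qedhere
\]
\end{proof}

\subsection{From one excursion to infinitely many}

\begin{prop}\label{prop:repeat}
Let $\frac{27}4\le\Lambda\le9$. Assume that $\Lambda\ge7.5$, or that $\mu_q\le2$ for all $q\in P$. Let $x_-,x_+$ be $\Lambda$-free points in a $p$-chart, with $x_+-x_->4$. Then there are $\xi\in\partial\HH\setminus P$ and $g_1,g_2,\ldots\in G$ such that:
\begin{enumerate}
\item the points $p,g_1p,g_2p,\dots$ are distinct;
\item the unordered pairs $\{g_n^{-1}p,g_n^{-1}\xi\}$ converge to $\{x_-,x_+\}$;
\item $v_q(p,\xi)\le\Lambda+0.45$ for all $q\in P\setminus\{p,g_1p,g_2p,\dots\}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Construction of an infinite path.}
Put $\Lambda'=\Lambda+0.15$, so that $\Lambda'-1/\Lambda'>\Lambda$. By Lemma~\ref{lem:approx} there are $q_1,q_2,\ldots\in P$ with $q_{2n}\to x_-$, $q_{2n+1}\to x_+$, $\delta(p,q_n)\to0$ and
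\[
\lambda(p,q_n)\le\Lambda',\qquad\delta(p,q_n)\le\epsilon^2,\qquad v_p(q_n,q_{n+1})\ge4.
\]
For each $n$ we define $k_n\in G$ and a path $\pi_n$ as follows.
\begin{itemize}
\item If all the widths $\mu_q$ are at most $2$, let $k_n$ fix $q_n$ and translate a $q_n$-chart by an amount in $[4,6]$. Put $\pi_n=(p,q_n,k_np)$.
\item Otherwise $\Lambda'>7.62$. Let $k_n$ be given by Lemma~\ref{lem:loop} for the interval $p+(4,6)$ of a $q_n$-chart. Put $\pi_n=(p,q_n,k_nq_n,k_np)$. Its second turn equals $v_{q_n}(k_n^{-1}q_n,p)$.
\end{itemize}
In both cases $\pi_n$ begins with $p,q_n$ and ends with $k_nq_n,k_np$. Its turns lie in $[4,6]$, and each pair of consecutive vertices has level at most $\Lambda'$.

Put $g_0=\mathrm{id}$ and $g_n=k_1\cdots k_n$, and concatenate the paths $g_{n-1}\pi_n$ for $n\ge1$. The neighbours of the junction $g_np$ are $g_nq_n$ and $g_nq_{n+1}$. So we obtain an infinite path $p=p_0,p_1,\dots$ whose turns are all at least $4$. Lemma~\ref{lem:path}(1) gives (1).

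\smallskip
\emph{Step 2. Estimates for the limit geodesic.}
Let $\xi\in\partial\HH$ be an accumulation point of $(p_N)$. By Lemma~\ref{lem:path}(1), $\xi$ is not a vertex, and for $j\ge1$ we have
\[
v_{p_j}(p_{j+1},\xi)\le\delta_j,\qquad v_{p_j}(p_{j-1},p)\le\delta_{j-1}.
\]
At $p_j=g_np$ these inequalities say that, in the $p$-chart,
\[
|g_n^{-1}\xi-q_{n+1}|\le\delta(p,q_{n+1}),\qquad|g_n^{-1}p-q_n|\le\delta(p,q_n).
\]
This proves (2). At the other vertices they give $v_{p_j}(p,\xi)\le6+2\epsilon^2<\Lambda$. If $q\in P$ is not a vertex, Lemmas~\ref{lem:path}(2) and~\ref{lem:arch} give, for all $N\ge2$,
\[
v_q(p,p_N)\le1.001\Bigl(\Lambda'+\frac1{4-1/\Lambda'}\Bigr)\le1.001\,(\Lambda+0.41)\le\Lambda+0.45.
\]
Hence $\xi\ne q$, and the same bound holds for $v_q(p,\xi)$.
\end{proof}

\section{The optimal Hall ray for the hyperbolic height}\label{sec:height}
Conjugating by a dilation, we assume that $m=1$. The image of $H_\infty=\{\Im z>1\}$ under an element $g\in G$ not fixing $\infty$ is a disc of diameter $c(g)^{-2}\le1$. So the images of $H_\infty$ form a cusp system with $P=G\infty$, and $\mu_q=\mu$ for all $q$. By~\eqref{eq:v},
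\begin{equation}\label{eq:LG}
L_G(\alpha)=\limsup_{q\in P\setminus\{\infty\}}v_q(\infty,\alpha).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Let $L\ge7.2$ be finite. Proposition~\ref{prop:free}(2), with $R\equiv L/2$ and $\kappa=0$, gives $\frac{27}4$-free points $x_\pm$ with $x_+-x_-=L$. They are also $7.5$-free.

Apply Proposition~\ref{prop:repeat} at $p=\infty$, with $\Lambda=7.5$ if $L\ge8$, or with $\Lambda=\frac{27}4$ if $\mu\le2$. In either case $\Lambda+0.45\le L$. We get $\xi\notin P$ with
\[
v_{g_n\infty}(\infty,\xi)=|g_n^{-1}\infty-g_n^{-1}\xi|\to L,
\]
and $v_q(\infty,\xi)\le L$ for all other $q\neq\infty$. So $L_G(\xi)=L$ by~\eqref{eq:LG}.

Finally, for each $\Lambda$ the union of all but finitely many shadows is open and dense. By Baire's theorem, $L_G=+\infty$ on a residual set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
If $\mu\ge2$, then $8\le4\mu$ and Theorem~\ref{thm:maximal} suffices. Assume that $\mu<2$. We first check the known fact that $G$ is then conjugate to a Hecke group.

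By~\eqref{eq:ford}, only finitely many $q\in P$ modulo $\mu\ZZ$ have $d_q\ge1/2$. So the supremum defining $m$ is attained, and $|c(g)|=1$ for some $g\in G$. Conjugating by a translation, we assume that $g\infty=0$. The horodiscs at $g^{-1}\infty$ and at the points of $\mu\ZZ$ have diameter $1$. Distinct centres of such horodiscs are at least $1$ apart, whereas every real number is at distance less than $1$ from $\mu\ZZ$. Hence $g^{-1}\infty\in\mu\ZZ$. As $g(z)=-1/(z-g^{-1}\infty)$, the group $G$ contains
\[
G'=\langle z\mapsto z+\mu,\ z\mapsto-1/z\rangle.
\]

By Hecke's theorem~\cite{Hecke}, such a group with $0<\mu<2$ is discrete only if $\mu=2\cos(\pi/k)$ for an integer $k\ge3$, and it is then a lattice with one cusp. So $G'$ has finite index in $G$, the two groups have the same parabolic fixed points, and $G\infty=G'\infty$. Their stabilizers of $\infty$ also agree, so $G=G'$.

If $k\ge5$, then $4.45\,\mu\ge4.45\,(1+\sqrt5)/2>7.2$, and Theorem~\ref{thm:maximal} applies. If $k=4$, then $\mu=\sqrt2$, and the spectrum contains $[4\mu,+\infty)$ by the theorem of Kim and Sim~\cite{KS}. If $k=3$, then $G=\PSL(2,\ZZ)$ and $\mu=1$, and Freiman's theorem applies. In every case the value $+\infty$ is given by Theorem~\ref{thm:maximal}.
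\end{proof}

\section{Hall rays for continuous functions}\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Since $G$ is of the first kind, the geodesic flow has a dense orbit (see~\cite[Chapter~III]{DalBo}). Along this orbit, with one of its two orientations, $h$ has upper limit $\sup_Xh$. It remains to realize every real $t$ with
\[
\sup_{X_0}h\le t<\sup_Xh.
\]
We regard $h$ as a $G$-invariant function on $\HH$. There is $p\in P$ such that $h>t$ somewhere in $H'_p$. We work in a $p$-chart, where $H'_p=\{\Im z>5\}$.

\smallskip
\emph{Step 1. Distance to the superlevel set.}
The set
\[
U=\{z:\Im z\ge5,\ h(z)\ge t\}
\]
is closed, non-empty and invariant under $z\mapsto z+\mu_p$. So it has a point $z_0=u_0+iy_0$ of least imaginary part. For $u\in W=[u_0-\frac57,u_0+\frac57]$, let $R(u)\ge5$ be the Euclidean distance from $u$ to $U$. We claim that $R$ is $\frac17$-Lipschitz.

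Let $z=x+iy\in U$ be a nearest point to $u\in W$. Since $y\ge y_0$,
\[
(x-u)^2\le|z_0-u|^2-y^2\le(u_0-u)^2\le(5/7)^2.
\]
Hence, for $u'\in W$,
\[
R(u')^2\le|z-u'|^2\le R(u)^2+\tfrac{10}7|u-u'|+|u-u'|^2.
\]
As $R(u)+R(u')\ge10$, we get $R(u')-R(u)\le\frac17|u-u'|+\frac1{10}|u-u'|^2$. Summing over finer and finer subdivisions of the segment from $u$ to $u'$ removes the quadratic term. This proves the claim.

\smallskip
\emph{Step 2. An excursion with maximum $t$.}
Proposition~\ref{prop:free}(2) applies with $\kappa=\frac17$ and $\Lambda=9$, because
\[
9\cdot\frac{6}{8}=\frac{27}4,\qquad|W|=\frac{10}7>\frac{35}{27}=\frac{10}{9\,(1-1/7)}.
\]
So there is $u\in W$ such that the points $x_\pm=u\pm R(u)$ are $9$-free. Let $\sigma$ be the part of the geodesic $(x_-,x_+)$ in $\{\Im z\ge1\}$.

The points of $\sigma$ with $\Im z\le5$ project to $X_0$, so $h\le t$ there. Any other point of $\sigma$ is a limit of points $z$ with $\Im z>5$ and $|z-u|<R(u)$. These are not in $U$, so $h\le t$ at the limit point too. Finally, $\sigma$ meets $U$. Therefore $\max_\sigma h=t$.

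\smallskip
\emph{Step 3. The upper limit.}
Apply Proposition~\ref{prop:repeat} with $\Lambda=9$, and let $\gamma$ be the geodesic from $p$ to $\xi$. Since $9.45<10$, the geodesic $\gamma$ misses $H'_q$ unless $q$ is $p$ or one of the points $g_np$. Thus, once $\gamma$ has left $H_p$, we have $h\le t$ outside the arcs $\gamma_n=\gamma\cap H_{g_np}$.

These arcs are bounded and pairwise disjoint, and the closures of $g_n^{-1}\gamma_n$ converge to $\sigma$. So their lengths have a positive limit, and the times at which they are traversed tend to $+\infty$. By continuity and invariance of $h$, we have $\sup_{\gamma_n}h\to\max_\sigma h=t$. Hence $\limsup_{s\to+\infty}h(\gamma(s))=t$.
\end{proof}

\section{Proof of the covering theorem}\label{sec:cover}
Condition~\eqref{eq:sep} is preserved by reversing a sequence and by passing to a block of consecutive terms. Cutting at a largest term, we see that Theorem~\ref{thm:cover} follows from the next statement.

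\begin{prop}
Suppose that $\ell_1=\max_k\ell_k$. Then $\sum_{k\ge2}\ell_k\le\frac13\ell_1$ in case (1) of Theorem~\ref{thm:cover}, and $\sum_{k\ge2}\ell_k\le2\ell_1$ in case (2).
\end{prop}

\begin{proof}
We use induction on the number $n$ of terms, the case $n=1$ being trivial. We normalize $\ell_1=1$.

In case (1), let $\ell_j=s^2$, with $0<s\le1$, be the largest of $\ell_2,\dots,\ell_n$. By induction, the terms of this list on each side of $j$ add up to at most $s^2/3$. So~\eqref{eq:sep} gives $3s\le1+\frac53s^2$. This fails at $s=1/\sqrt5$ and at $s=1$, and hence in between, by convexity. Thus $s^2<\frac15$ and $\sum_{k\ge2}\ell_k\le\frac53s^2<\frac13$.

We turn to case (2). Write $F(i,j)=\sum_{i<k<j}\ell_k$. Call a pair $i<j$ \emph{visible} if $\ell_k\le\min\{\ell_i,\ell_j\}$ for all $i<k<j$.

\smallskip
\emph{Step 1. Visible pairs.}
We claim that every visible pair satisfies
\begin{align}
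F(i,j)&\le2\min\{\ell_i,\ell_j\},\label{eq:a}\\
\min\{\ell_i,\ell_j\}&\le0.03\max\{\ell_i,\ell_j\}\quad\text{if $i,j$ have the same colour},\label{eq:b}\\
F(i,j)&\le0.15\max\{\ell_i,\ell_j\}.\label{eq:c}
\end{align}
Inequality~\eqref{eq:a} is the inductive hypothesis for the block formed by the smaller of the two end terms and the terms in between.

For~\eqref{eq:b}, let $s^2\le1$ be the ratio of the smaller term to the larger. By~\eqref{eq:sep} and~\eqref{eq:a}, $\frac{27}4s\le1+5s^2$. This fails at $s=\sqrt{0.03}$ and at $s=1$, and hence in between.

If $i,j$ have the same colour, \eqref{eq:c} follows from~\eqref{eq:a} and~\eqref{eq:b}. Otherwise we may assume that $j>i+1$, and we let $\ell_k$ be the largest term in between. The pairs $(i,k)$ and $(k,j)$ are visible, and one of them has a single colour. So $\ell_k\le0.03\max\{\ell_i,\ell_j\}$ by~\eqref{eq:b}, while $F(i,j)\le5\ell_k$ by~\eqref{eq:a}.

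\smallskip
\emph{Step 2. Decay of successive maxima.}
Put $i_0=1$. While $i_r<n$, let $i_{r+1}$ be the index of a largest term to the right of $i_r$. Put $a_r=\ell_{i_r}$, and $a_r=0$ after the process has stopped. The sequence $(a_r)$ is non-increasing and the pairs $(i_r,i_{r+1})$ are visible. We claim that
\begin{equation}\label{eq:rec}
a_{r+2}\le0.04\,a_r+0.31\,a_{r+1}\qquad\text{for all }r\ge0.
\end{equation}

Assume that $a_{r+2}>0$. If $i_r$ and $i_{r+2}$ have different colours, then $i_{r+1}$ shares its colour with one of them, and $a_{r+2}\le0.03\,a_r$ by~\eqref{eq:b}.

Suppose that they have the same colour. By~\eqref{eq:c}, $F(i_r,i_{r+2})\le0.15\,a_r+1.15\,a_{r+1}$. Put $b=a_{r+1}/a_r\in[0,1]$ and $\varphi(x)=\frac{27}4\sqrt x-x$. Then~\eqref{eq:sep} gives
\[
\varphi(a_{r+2}/a_r)\le1.3+2.3\,b.
\]
The function $\varphi$ is increasing and concave on $[0,1]$, with $\varphi(0.04)>1.3$ and $\varphi(0.35)>3.6$. Hence $\varphi(0.04+0.31\,b)>1.3+2.3\,b$, which proves~\eqref{eq:rec}.

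\smallskip
\emph{Step 3. Summation.}
Let $A=\sum_{r\ge1}a_r$. Summing~\eqref{eq:rec} gives $A-a_1\le0.04\,(1+A)+0.31\,A$. Since $a_1\le1$, we get $A\le1.04/0.65=1.6$. By~\eqref{eq:c},
\[
\sum_{k\ge2}\ell_k=A+\sum_rF(i_r,i_{r+1})\le A+0.15\,(1+A)\le1.99<2.\qedhere
\]
\end{proof}

\appendix
\section{Spectra without Hall rays}\label{app}

\subsection{Groups of the second kind}
Let $\Gamma$ be generated by $z\mapsto z+\mu$ and $z\mapsto-1/z$, with $\mu>4$. The real points of its limit set lie in $\mu\ZZ+[-1,1]$. If $\alpha$ is not a limit point, then $L_\Gamma(\alpha)=0$. If $\alpha\notin\Gamma\infty$ is a limit point, then
\[
\frac{1}{c(g)^2|\alpha-g\infty|}=|g^{-1}\alpha-g^{-1}\infty|\in\mu\ZZ+[-2,2]
\]
whenever $c(g)\ne0$. So $\cL(\Gamma,\infty)$ has no Hall ray.

\subsection{Functions on the unit tangent bundle}

\begin{prop}
Let $X$ be the modular surface. There is a smooth proper function $f\colon T^1X\to[0,+\infty)$, with $f-\Im$ bounded in the cusp, whose upper limit along every geodesic is an integer or $+\infty$.
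\end{prop}

\begin{proof}
Represent a vector high in the cusp by a lift based in $\{\Im z>1\}$. Let $J$ be the closed interval between the endpoints of its geodesic, with $J=\RR$ for a vertical geodesic. For an integer $N\ge4$ put $\eta=1/(5N)$, and define:
\begin{itemize}
\item the closed set $A_N$ of vectors with $\Im\ge N/2$ such that $J$ contains at least $N+1$ integers;
\item the open set $B_N$ of vectors with $\Im>(N-1)/2$ such that the open $\eta$-neighbourhood of $J$ contains at least $N+1$ integers.
\end{itemize}
Then $B_{N+2}\subset\{\Im\ge(N+1)/2\}\subset A_N\subset B_N$.

The orbit of a vector in $B_N\setminus A_N$ meets $A_N$ at a time bounded in absolute value in terms of $N$. Indeed, if $J$ contains at least $N+1$ integers, we follow the geodesic up to height $N/2$. Otherwise $|J|<N+1$, and an endpoint of $J$ is within $\eta$ of an integer $k$. We follow the geodesic towards this endpoint, down to the point $z$ of height $\eta$. Then $|z-k|^2\le5\eta^2$, so $-1/(z-k)$ has height at least $N$, and we have reached $A_N$.

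For $k\ge2$, choose a smooth $\psi_k\colon T^1X\to[0,1]$ equal to $1$ on $A_{2k}$ and to $0$ outside $B_{2k}$. Put $f=\sum_{k\ge2}\psi_k$. The inclusions above show that the sum is locally finite, that $f-\Im$ is bounded in the cusp, and that $f$ is proper.

Suppose that $\limsup f>j$ along a geodesic, where $j\ge0$ is an integer. Then the geodesic visits $B_{2j+4}$, and hence $A_{2j+4}$, at arbitrarily large times. So $\limsup f\ge j+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMUVeech}
M.~Artigiani, L.~Marchese and C.~Ulcigrai, \emph{The Lagrange spectrum of a Veech surface has a Hall ray}, Groups Geom. Dyn. \textbf{10} (2016), 1287--1337.

\bibitem{AMU}
M.~Artigiani, L.~Marchese and C.~Ulcigrai, \emph{Persistent Hall rays for Lagrange spectra at cusps of Riemann surfaces}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1710.02042.

\bibitem{CF}
T.~W. Cusick and M.~E. Flahive, \emph{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

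\bibitem{DalBo}
F.~Dal'Bo, \emph{Geodesic and horocyclic trajectories}, Universitext, Springer, 2011.

\bibitem{Freiman}
G.~A. Freiman, \emph{Diophantine approximations and the geometry of numbers (Markov's problem)}, Kalinin. Gosudarstv. Univ., Kalinin, 1975 (Russian).

\bibitem{Hall}
M.~Hall, Jr., \emph{On the sum and product of continued fractions}, Ann. of Math. (2) \textbf{48} (1947), 966--993.

\bibitem{Hecke}
E.~Hecke, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung}, Math. Ann. \textbf{112} (1936), 664--699.

\bibitem{KS}
D.~H. Kim and D.~Sim, \emph{The Markov and Lagrange spectra on the Hecke group $\mathbf H_4$}, Acta Arith., published online 2026, doi:10.4064/aa250827-16-2; arXiv:2206.05441, Theorem~1.4.

\bibitem{MR}
C.~G. Moreira and S.~Roma\~na, \emph{On the Lagrange and Markov dynamical spectra for geodesic flows in surfaces with negative curvature}, arXiv:1505.05178.

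\bibitem{Newhouse}
S.~E. Newhouse, \emph{The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. IH\'ES \textbf{50} (1979), 101--151.

\bibitem{PPsky}
J.~Parkkonen and F.~Paulin, \emph{Unclouding the sky of negatively curved manifolds}, Geom. Funct. Anal. \textbf{15} (2005), 491--533.

\bibitem{PP}
J.~Parkkonen and F.~Paulin, \emph{Prescribing the behaviour of geodesics in negative curvature}, Geom. Topol. \textbf{14} (2010), 277--392.

\bibitem{SS}
T.~A. Schmidt and M.~Sheingorn, \emph{Riemann surfaces have Hall rays at each cusp}, Illinois J. Math. \textbf{41} (1997), 378--397.

\bibitem{Shimizu}
H.~Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. (2) \textbf{77} (1963), 33--71.

\end{thebibliography}

\end{document}
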